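\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\oL}{\overline{\Lambda}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremS}{Theorem}
\renewcommand{\thetheoremS}{\Alph{theoremS}}
\newtheorem{corrS}[theoremS]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title{On Brandl's Problem about Mutually Engel Periodic Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the groups
$G(a,b)=\langle x,y\mid x=[x,{}_a y],\ y=[y,{}_b x]\rangle$.
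In Problem 11.18 of the Kourovka Notebook, Brandl asked whether they
are finite. We show that $G(a,b)$ is infinite for \emph{all}
$a,b\ge5$. It is moreover torsion-free, and every countable group
embeds in one of its quotients.

We also show that the answer stays negative if one asks only about
finite quotients: for suitable fixed $a$ and $b$, their orders are
unbounded.

We reduce the Engel recursion to a
quadratic map, analogous to one used by Bandman, Garion and Grunewald for traces in
$\SL(2,q)$. We carry out this reduction in the free group and obtain
a presentation of non-positive curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Engel words and identities in finite groups}

Let $[x,y]=x^{-1}y^{-1}xy$. The \emph{Engel words} are given by
\[
 [x,{}_0y]=x,\qquad [x,{}_{i+1}y]=[[x,{}_iy],y].
\]
For fixed $y$ they form the orbit of $x$ under the map
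$u\mapsto[u,y]$. In a finite group each orbit ends in a cycle. By a
classical theorem of Zorn, the group is nilpotent exactly when
$\{1\}$ is the only cycle that occurs.

Brandl and Wilson \cite{BW} proved that finite solvable groups are
also characterized by a sequence of identities in two variables.
Explicit recursive sequences were later found by Bandman, Greuel,
Grunewald, Kunyavskii, Pfister and Plotkin \cite{B6}, and by Bray,
Wilson and Wilson \cite{BWW}. Neither of these two sequences is the
Engel sequence. The following notion suggests how Engel cycles
themselves could detect solvability.

\begin{defn}
Two elements $x,y$ of a group are \emph{mutually Engel periodic},
with periods $a,b\ge1$, if $x=[x,{}_ay]$ and $y=[y,{}_bx]$.
\end{defn}

Such a pair generates a perfect group. Hence in a solvable group the
only example is $x=y=1$.

\subsection{Brandl's problem}

The universal group generated by a pair with periods $a,b$ is
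\[
 G(a,b)=\langle x,y\mid x=[x,{}_ay],\ y=[y,{}_bx]\rangle .
\]
The following problem was posed in 1990.

\begin{quest}[Brandl]\cite[Problem 11.18]{KN}.\label{q.brandl}
Is $G(a,b)$ finite?
\end{quest}

Brandl notes there that $G(1,b)$ and $G(2,2)$ are trivial. He adds
that a characterization of finite solvable groups would follow if
every minimal simple group were a quotient of some $G(a,b)$. Heineken
\cite{He} found mutually Engel periodic pairs in groups $\SL(2,q)$,
and S{\l}anina and Tomaszewski \cite{ST} continued this study. We are
not aware of an earlier proof that any $G(a,b)$ is infinite.

The relators have length exponential in $a$ and $b$, but the classical
small cancellation conditions are of no help. Indeed, $[x,{}_{i+1}y]$
is made of two copies of $[x,{}_iy]^{\pm1}$ and two further letters,
so the relators overlap themselves on every scale. Since $G(a,b)$ is
perfect, abelian quotients give no information either.

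Recall that a group is \emph{SQ-universal} if every countable group
embeds in one of its quotients. Our main result answers
Question~\ref{q.brandl} in the negative.

\begin{theoremS}\label{thm.main}
Let $a,b\ge5$. Then $G(a,b)$ is infinite. More precisely:
\begin{enumerate}
\item it is the fundamental group of a finite aspherical $2$-complex,
and so is torsion-free;
\item it contains a free group of rank $2$;
\item it is SQ-universal.
\end{enumerate}
\end{theoremS}

\begin{corrS}
Every countable group embeds in a group generated by two elements
$x,y$ such that
\[
 x=[x,y,y,y,y,y],\qquad y=[y,x,x,x,x,x].
\]
\end{corrS}

Our first step has a parallel in the work of Bandman, Garion and Grunewald
\cite{BGG} on the surjectivity of Engel words. They observed that one
step of the Engel recursion sends all pairs in $\SL(2,q)$ into an
invariant plane in the space of traces, on which the recursion is a
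quadratic map. The reason is that $[u,y]y^{-1}$ is always conjugate
to $y^{-1}$. This holds in any group, so we may use the conjugate
itself, in place of a trace, as the dynamical variable. Each long
relator then becomes a chain of relations, almost all of length four.
We show that the two chains can be joined without creating positive
curvature.

The commutator convention of \cite{BGG} differs from Brandl's and
leads to a different presentation. We prove Theorem~\ref{thm.main}
for that convention too (Theorem~\ref{thm.other}).

\subsection{Finite quotients}

An infinite group need not have large finite quotients. As in the
restricted Burnside problem, one may therefore still ask whether $a$
and $b$ bound the order of a \emph{finite} group generated by a pair
with these periods. Starting from a fixed point of the trace map, we
show that they do not.

\begin{theoremS}\label{thm.finite}
Let $a$ and $b$ be multiples of $4200$. Then $G(a,b)$ has finite
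quotients of arbitrarily large order, each of which has a normal
$2$-subgroup with quotient $A_5$.
\end{theoremS}

We do not decide the finiteness of $G(a,b)$ when
$2\le\min(a,b)\le4$, nor do we settle Brandl's remark on minimal
simple groups.

\subsection{Notation and layout}

We write:
\begin{itemize}
\item $F$ for the free group on $x,y$;
\item $u^v=v^{-1}uv$;
\item $x_i=[x,{}_iy]$ and $y_j=[y,{}_jx]$;
\item $X=x$, $Y=y^{-1}$, $m=a-2$, $n=b-2$ (except in
Section~\ref{sect.other}).
\end{itemize}

Section~\ref{sect.trace} recalls the trace map and derives a new
presentation of $G(a,b)$. Section~\ref{sect.angles} gives a
curvature criterion for SQ-universality. We verify it for $G(a,b)$
in Section~\ref{sect.main}, proving Theorem~\ref{thm.main}, and for
the other convention in Section~\ref{sect.other}.
Theorem~\ref{thm.finite} is proved in Section~\ref{sect.finite}.
Section~\ref{last} lists open questions.

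\section{The trace map and the Engel recursion}\label{sect.trace}

In every group,
\begin{equation}\label{conj}
 [u,y]\,y^{-1}=u^{-1}y^{-1}u .
\end{equation}
Let $u,y\in\SL(2,q)$ and $t=\tr y$. Fricke's formula reads
\[
 \tr[u,y]=(\tr u)^2+t^2+(\tr uy^{-1})^2-t\,\tr u\,\tr uy^{-1}-2 .
\]
Together with \eqref{conj} it gives the trace map of
\cite[\S3]{BGG}: if $\tr u=s$ and $\tr uy^{-1}=t$, then
\begin{equation}\label{mu}
 \tr\bigl([u,y]y^{-1}\bigr)=t,\qquad
 \tr[u,y]=\mu_t(s):=s^2-st^2+2t^2-2 .
\end{equation}

In the free group, the role of the plane $\tr uy^{-1}=t$ is played by
the conjugacy class of $Y$, and that of $\mu_t$ by the map
$g\mapsto g^{-1}Yg$.

\begin{lemma}\label{chain}
Define $g_i\in F$ by $g_1=X^{-1}YX$ and $g_{i+1}=g_i^{-1}Yg_i$. Then
$x_i=Y^{i-1}g_iY^{-i}$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We have $x_{i+1}=x_i^{-1}Yx_iY^{-1}$. Hence $x_1=g_1Y^{-1}$, and by
induction $x_{i+1}=Y^ig_i^{-1}Yg_iY^{-i-1}$.
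\end{proof}

Let $*$ be the anti-automorphism of $F$ that exchanges $X$ and $Y$.
Then $x_0^*=Y$ and $x_{i+1}^*=X^{-1}x_i^*X(x_i^*)^{-1}$. The elements
$y_i^{-1}$ satisfy the same recursion, so
\begin{equation}\label{star}
 x_i^*=y_i^{-1}.
\end{equation}

\begin{prop}\label{pres}
For $a,b\ge5$, the group $G(a,b)$ has a presentation with generators
\[
 X,\ Y,\ T,\quad g_1,\dots,g_m,\ U,\quad h_1,\dots,h_n,\ V,
\]
whose relations are $YX=T$ and
\begin{align*}
 Xg_1&=T, & h_1Y&=T,\\
 g_ig_{i+1}&=Yg_i\quad(1\le i<m), &
 h_{j+1}h_j&=h_jX\quad(1\le j<n),\\
 g_mUY^a&=Yg_m, & X^bVh_n&=h_nX,\\
 UT&=YU, & TV&=VX.
\end{align*}
\end{prop}

\begin{proof}
The relation $YX=T$ defines $T$. In the left column, the first two
lines define the elements $g_1,\dots,g_m$ of Lemma~\ref{chain}, and
the third defines $U=g_{a-1}Y^{-a}$. After these generators are
eliminated, the fourth line becomes
\[
 YX=U^{-1}YU=Y^ag_aY^{-a}=Yx_a ,
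\]
that is, $x=x_a$. Since $T^*=T$, the right column defines in the same
way $h_j=g_j^*$ and $V=X^{-b}g_{b-1}^*$, and imposes $X^*=x_b^*$. By
\eqref{star}, this is $y=y_b$.
\end{proof}

\section{Angles and an embedding criterion}\label{sect.angles}

Consider a finite presentation of a group $G$ with cyclically reduced
relators. Its \emph{link} $\Lambda$ is a graph with two vertices
$s^-,s^+$ for each generator $s$, representing its beginning and its
end. Put $(s^{-1})^\pm=s^\mp$. Every occurrence of two cyclically
consecutive letters $uv$ in a relator is a \emph{corner} of that
relator, and gives an edge $u^+v^-$ of $\Lambda$. Thus the corners of
a relation $u_1\cdots u_k=v_1\cdots v_l$ are
\begin{equation}\label{corners}
 u_i^+u_{i+1}^-,\qquad v_j^+v_{j+1}^-,\qquad u_1^-v_1^-,\qquad
 u_k^+v_l^+ .
\end{equation}

We assign to each corner a non-negative number, its \emph{angle}. The
unit is a right angle, so a full turn is $4$. The \emph{length} of a
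path in $\Lambda$ is the sum of the angles of its edges. A path is
\emph{reduced} if no edge is immediately followed by its reverse. Fix
two generators $P,Q$, and consider the following conditions.
\begin{itemize}
\item[(W1)] The angles of a relator with $k$ letters add up to
$2(k-2)$.
\item[(W2)] Every non-empty reduced closed path in $\Lambda$ has
length at least $4$.
\item[(W3)] Every non-empty reduced path in $\Lambda$ with both ends
in $\{P^\pm,Q^\pm\}$ has length at least $3$.
\end{itemize}

The \emph{weight test} of Gersten \cite{Ge} and Pride \cite{Pr}, which
extends a test of Sieradski \cite{Si}, states that (W1) and (W2) imply
asphericity of the presentation complex. We use (W3) to show that
quotients of $\langle P,Q\rangle$ survive in quotients of $G$. This
route to SQ-universality is well known; compare \cite{Ol}.

\begin{prop}\label{criterion}
If {\rm(W1)--(W3)} hold, then $G$ has properties {\rm(1)--(3)} of
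Theorem~\ref{thm.main}.
\end{prop}

\begin{proof}
Property (1) follows from the weight test. Let $N$ be a normal
subgroup of the free group $F(P,Q)$ that contains no non-trivial
element of length at most $3$. We claim that
\begin{equation}\label{inj}
 F(P,Q)/N\longrightarrow G/\langle\!\langle N\rangle\!\rangle
 \quad\text{is injective.}
\end{equation}

The case $N=1$ gives (2). For (3), let $C$ be countable. By
\cite[Theorem IV.3.1]{LS}, the group $C\times\BZ^2$ embeds in a group
$F(P,Q)/N$ in which $P$ and $Q$ have infinite order. A non-trivial
relation of length at most $3$ would make this group cyclic or give a
generator finite order. So \eqref{inj} applies, and $C$ embeds in a
quotient of $G$.

To prove \eqref{inj}, we use van Kampen diagrams with two kinds of
faces. A \emph{$G$-face} is labelled by a relator of $G$. An
\emph{$N$-face} is labelled by a non-empty word in
$P^{\pm1},Q^{\pm1}$, not necessarily reduced, that lies in $N$. If
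\eqref{inj} fails, some diagram has as its boundary label a word in
$P^{\pm1},Q^{\pm1}$ that is not in $N$. Among all such diagrams,
choose $\Delta$ with the fewest $G$-faces, and then with the fewest
edges.

\medskip
{\bf Step 1.} \emph{Consequences of minimality.}

(i) $\Delta$ is a disc. Otherwise its boundary splits at a vertex into
the boundaries of two smaller diagrams, and one of their labels is not
in $N$.

(ii) No two $G$-faces are mirror images across a common edge, since
such a pair could be cancelled.

(iii) No $N$-face has an edge on $\partial\Delta$. Deleting the face
and that edge would preserve the boundary label modulo $N$.

(iv) No edge has $N$-faces on both sides. If the two faces are
distinct, deleting the edge merges them into one $N$-face. If they
coincide, the edge leads to a smaller diagram surrounded by that face.
Its boundary label is a word in $P^{\pm1},Q^{\pm1}$, which lies in $N$
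by minimality. Erasing this subdiagram and the edge again leaves an
$N$-face.

(v) Every $N$-face has at least four sides. Otherwise, by the
assumption on $N$, its label has the form $ss^{-1}$, and we can
collapse the face by identifying its two edges.

\medskip
{\bf Step 2.} \emph{Angles at vertices.}
Give angle $1$ to each corner of an $N$-face, and let $\theta(v)$ be
the sum of the angles at a vertex $v$. By (ii), consecutive corners of
$G$-faces around $v$ trace a reduced path in $\Lambda$.

Let $v$ be interior. If all its corners belong to $G$-faces, then
$\theta(v)\ge4$ by (W2). Otherwise both kinds of corners occur, by
(iv). A maximal run of corners of $G$-faces then begins and ends at
edges labelled $P$ or $Q$, and (W3) gives $\theta(v)\ge3+1$.

If $v\in\partial\Delta$, such a run exists by (iii), and so
$\theta(v)\ge3$.

\medskip
{\bf Step 3.} \emph{Counting.}
For a face $f$, let $k(f)$ be the number of its sides and $\theta(f)$
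the sum of its angles. Euler's formula for the disc gives the
combinatorial Gauss--Bonnet identity
\[
 \sum_f\bigl(\theta(f)-2(k(f)-2)\bigr)
 +\sum_{v\notin\partial\Delta}\bigl(4-\theta(v)\bigr)
 +\sum_{v\in\partial\Delta}\bigl(2-\theta(v)\bigr)=4 .
\]
A $G$-face contributes $0$ by (W1). An $N$-face contributes
$4-k(f)\le0$ by (v). The vertex terms are non-positive by Step~2.
This is a contradiction.
\end{proof}

All our angles will be $0$, $1$ or $2$. Call an edge \emph{short} if
its angle is $1$, and \emph{long} if it is $2$. Let $\oL$ be obtained
from $\Lambda$ by contracting the edges of angle $0$. Two vertices of
$\oL$ are called \emph{adjacent} if a short edge joins them.

\begin{lemma}\label{check}
Conditions {\rm(W2)} and {\rm(W3)} hold provided that:
\begin{itemize}
\item[(a)] the edges of angle $0$ form a forest;
\item[(b)] the short edges of $\oL$ form a graph with no loops,
multiple edges or triangles;
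\item[(c)] the ends of each long edge of $\oL$ are distinct and not
adjacent;
\item[(d)] each of $P^\pm,Q^\pm$ lies on exactly one edge, and these
are four short edges, pairwise disjoint in $\oL$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a), a non-empty reduced closed path in $\Lambda$ maps to such a
path in $\oL$, of the same length. The image contains a cycle. A cycle
of length at most $3$ consists either of at most three short edges, or
of one long edge and at most one short edge. These are excluded by (b)
and (c), which proves (W2). By (d), a path joining two different
vertices among $P^\pm,Q^\pm$ has at least three edges in $\oL$.
Together with (W2), this proves (W3).
\end{proof}

\section{The groups $G(a,b)$ for $a,b\ge5$}\label{sect.main}

In this section we prove Theorem~\ref{thm.main}. Along the two chains
of Proposition~\ref{pres} we use squares with four right angles. Other
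angles are needed only near the beginning and the end of each chain.

Adjoin two generators $P,Q$ to the presentation, defined by
\[
 Ug_1P=XUg_3,\qquad Qh_1V=h_3VY .
\]
This does not change the group. The relations containing the letters
$h_j,V,Q$ arise from those containing $g_i,U,P$ by a \emph{mirror}
operation. It reverses words, replaces $(a,m)$ by $(b,n)$, and acts
on the names of vertices by
\[
 X^\pm\leftrightarrow Y^\mp,\quad T^+\leftrightarrow T^-,\quad
 g_i^\pm\leftrightarrow h_i^\mp,\quad U^\pm\leftrightarrow V^\mp,
 \quad P^\pm\leftrightarrow Q^\mp .
\]

The following table lists the corners, computed by \eqref{corners},
with their angles. An entry containing $\pm$ stands for two corners.
The first row is its own mirror image. The mirror images of the other
rows receive the corresponding angles.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
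relation & angle $0$ & angle $1$ & angle $2$\\ \hline
$YX=T$ & $Y^+X^-$ & $Y^-T^-,\ X^+T^+$ & \\
$Xg_1=T$ & $g_1^+T^+$ & $X^+g_1^-,\ X^-T^-$ & \\
$g_2g_3=Yg_2$ & $g_2^-Y^-$ & $g_2^+g_3^\pm$ & $g_2^-Y^+$\\
$g_ig_{i+1}=Yg_i$ $(i\ne2)$ & & $g_i^-Y^\pm,\ g_i^+g_{i+1}^\pm$ & \\
$g_mUY^a=Yg_m$ & & $g_m^-Y^\pm,\ g_m^+U^-,\ g_m^+Y^+$
   & $U^+Y^-,\ Y^+Y^-$\\
$UT=YU$ & $U^-Y^-$ & $U^+T^\pm$ & $U^-Y^+$\\
$Ug_1P=XUg_3$ & & $U^+g_1^-,\ U^+g_3^-,\ P^-g_1^+,\ P^+g_3^+$
   & $U^-X^\pm$
\end{tabular}
\end{center}

In the fifth row the corner $Y^+Y^-$ occurs $a-1$ times. The relators
have $3,3,4,4,a+4,4,6$ letters, and their angle sums are
$2,2,4,4,2a+4,4,8$. Thus (W1) holds.

\begin{lemma}\label{link}
These angles satisfy {\rm(a)--(d)} of Lemma~\ref{check}.
\end{lemma}

\begin{proof}
(a) The edges of angle $0$ form five disjoint trees, with vertex sets
\begin{gather*}
 O=\{Y^+,X^-\},\qquad A=\{Y^-,g_2^-,U^-\},\qquad
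 B=\{X^+,h_2^+,V^+\},\\
 \{T^+,g_1^+\},\qquad\{T^-,h_1^-\}.
\end{gather*}
We denote the resulting vertices of $\oL$ by $O,A,B,T^+,T^-$, and call
$O,A,B$ the \emph{hubs}. The mirror operation fixes $O$ and exchanges
$A$ and $B$.

\smallskip
(b) The short edges that meet a hub are the following, each occurring
once:
\begin{itemize}
\item each of $T^+,T^-,g_1^-,h_1^+$ is joined to $O$, $A$ and $B$;
\item each of $g_3^-,\dots,g_m^-,g_m^+$ is joined to $O$ and $A$;
\item each of $h_3^+,\dots,h_n^+,h_n^-$ is joined to $O$ and $B$.
\end{itemize}
The remaining short edges are
\begin{equation}\label{rest}
\begin{gathered}
 T^+g_2^+,\qquad g_i^+g_{i+1}^\pm\quad(2\le i<m),\\
 U^+T^\pm,\quad U^+g_1^-,\quad U^+g_3^-,\qquad
 P^-T^+,\quad P^+g_3^+
\end{gathered}
\end{equation}
and their mirror images. There are no loops or repetitions in these
lists.

Let $Z$ consist of $g_2^+,\dots,g_{m-1}^+,U^+,P^\pm$ and their mirror
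images. Since $m,n\ge3$, every short edge that misses the hubs has an
end in $Z$. No vertex of $Z$ is adjacent to a hub, and no two hubs are
adjacent. Hence no triangle contains a hub.

The neighbours $T^\pm,g_1^-,g_3^-$ of $U^+$ are neither hubs nor in
$Z$, so they are pairwise non-adjacent. Hence no triangle contains
$U^+$, and likewise none contains $V^-$. After the hubs, $U^+$ and
$V^-$ are deleted, the short edges left form the path
$T^+,g_2^+,\dots,g_m^+$ with some pendant edges, and its mirror image.
This is a forest, so there are no triangles.

\smallskip
(c) The long edges join $O$ to $A$, $O$ to $B$, $A$ to $B$, $U^+$ to
$A$, or $V^-$ to $B$. None of these pairs is adjacent.

\smallskip
(d) The four edges are $P^-T^+$, $P^+g_3^+$, $Q^+T^-$ and $Q^-h_3^-$.
\end{proof}

Theorem~\ref{thm.main} now follows from Lemma~\ref{check} and
Proposition~\ref{criterion}.

\section{The other commutator convention}\label{sect.other}

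In \cite{BGG} the Engel words are $e_0(x,y)=x$ and
$e_{i+1}=e_iye_i^{-1}y^{-1}$. Put
\[
 \widetilde G(a,b)=\langle x,y\mid x=e_a(x,y),\ y=e_b(y,x)\rangle .
\]

\begin{theorem}\label{thm.other}
The conclusions of Theorem~\ref{thm.main} hold for
$\widetilde G(a,b)$ whenever $a,b\ge5$.
\end{theorem}

\begin{proof}
Here we put $X=x^{-1}$, $Y=y^{-1}$, $D=X^{-1}Y$ and $r=a-1\ge4$. The
elements $g_i=(e_i(x,y)y)^{-1}$ satisfy $g_1=DX$ and
$g_{i+1}=g_i^{-1}Yg_i$, and the first relation says that $g_a=YX$. The
second relation is treated in the same way, with $x$ and $y$
exchanged. Accordingly, the mirror operation now replaces $a$ by $b$,
does not reverse words, and acts by
\[
 X\leftrightarrow Y,\qquad D\leftrightarrow D^{-1},\qquad
 g_i\leftrightarrow h_i,\qquad P\leftrightarrow Q .
\]
So $\widetilde G(a,b)$ is presented by the relations below together
with the mirror images of all but the first. The last row defines $P$.

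\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
relation & angle $0$ & angle $1$ & angle $2$\\ \hline
$XD=Y$ & $X^-Y^-$ & $X^+D^-,\ D^+Y^+$ & \\
$DX=g_1$ & $X^+g_1^+$ & $D^+X^-,\ D^-g_1^-$ & \\
$g_1g_2=Yg_1$ & $g_1^-Y^+$ & $g_1^+g_2^\pm$ & $g_1^-Y^-$\\
$g_ig_{i+1}=Yg_i$ $(2\le i<r)$ &
   & $g_i^-Y^\pm,\ g_i^+g_{i+1}^\pm$ & \\
$g_rYX=Yg_r$ & & $g_r^-Y^\pm,\ g_r^+Y^-,\ g_r^+X^+$ & $Y^+X^-$\\
$P=g_3Dg_3^{-1}g_2$ & & $g_3^+D^\pm,\ P^-g_3^-,\ P^+g_2^+$
   & $g_3^-g_2^-$
\end{tabular}
\end{center}

Condition (W1) holds in each row. We check (a)--(d) of
Lemma~\ref{check}. The edges of angle $0$ form three trees, which
contract to the hubs
\[
 O=\{X^-,Y^-\},\qquad A=\{Y^+,g_1^-,h_1^+\},\qquad
 B=\{X^+,h_1^-,g_1^+\}.
\]
Up to mirror images, the short edges meeting a hub are as follows:
\begin{itemize}
\item each of $D^\pm,g_2^-$ is joined to $O$, $A$ and $B$;
\item each of $g_3^-,\dots,g_r^-$ is joined to $O$ and $A$;
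\item $g_2^+$ is joined to $B$, and $g_r^+$ to $O$ and $B$.
\end{itemize}
Up to mirror images, the other short edges are
\[
 g_i^+g_{i+1}^\pm\quad(2\le i<r),\qquad g_3^+D^\pm,\qquad
 P^-g_3^-,\qquad P^+g_2^+ .
\]
No edge is a loop or is repeated, and no two hubs are adjacent. Since
$r\ge4$, the only edge in the last list with both ends adjacent to
hubs is $g_2^+g_3^-$, and its ends are not adjacent to a common hub.
The only cycle of short edges that misses the hubs is
$g_3^+,D^+,h_3^+,D^-$. Hence there are no triangles.

The long edges are $OA$, $g_2^-g_3^-$ and their mirror images, so (c)
holds. Finally, the edges $P^-g_3^-$, $P^+g_2^+$, $Q^-h_3^-$,
$Q^+h_2^+$ are pairwise disjoint. Proposition~\ref{criterion} applies.
\end{proof}

\section{Finite quotients of $G(a,b)$}\label{sect.finite}

In this section we prove Theorem~\ref{thm.finite}. We obtain a pair in
$S=\SL(2,4)\cong A_5$ from a fixed point of the trace map, and lift it
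to an extension of $S$ by a large module. We then apply the
Golod--Shafarevich inequality to a subgroup of finite index, as in
\cite{Lu}. For pairs in the groups $\SL(2,q)$ see \cite{He}; we
include the first lemma because we need the periods.

\begin{lemma}\label{A5}
The group $S$ is generated by elements $x,y$ of order $5$ such that
$x_5=x$ and $y_5=y$.
\end{lemma}

\begin{proof}
Let $\omega\in\BF_4\setminus\BF_2$, and take
\[
 x=\begin{pmatrix}\omega&1\\1&0\end{pmatrix},\qquad
 y^{-1}=\begin{pmatrix}1&\omega^2\\ \omega^2&\omega^2\end{pmatrix}.
\]
Then $\tr x=\tr y=\tr xy^{-1}=\omega$ and $\mu_\omega(\omega)=\omega$.
By \eqref{mu}, $\tr x_1=\tr x_1y^{-1}=\omega$. In particular $x$ and
$y$ are non-commuting elements of order $5$, so they generate $S$.

An absolutely irreducible pair $(u,v)$ in $\SL(2,q)$ is determined up
to conjugacy in $\GL(2,q)$ by $\tr u$, $\tr v$ and $\tr uv^{-1}$.
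Since $\GL(2,4)$ is the product of $S$ and the scalars, $(x_1,y)$ is
conjugate to $(x,y)$ in $S$. The conjugating element $c$ lies in
$C_S(y)=\langle y\rangle$. Hence $x_i=x^{c^i}$ for all $i$, and
$x_5=x$. The trace conditions are symmetric in $x$ and $y$, so
$y_5=y$.
\end{proof}

Let $V_1$ be the permutation module $\BF_2^5$ of $A_5$ modulo the
constants, and let $V_2=\BF_4^2$ be the natural module of $S$. Both
have dimension $4$ over $\BF_2$. As $2$ has order $4$ modulo $5$, an
element of order $5$ acts irreducibly on each of them.

\begin{lemma}\label{ext}
The map $F\to S$ given by Lemma~\ref{A5} factors through a quotient
$H$ of $F$ in which the kernel of $H\to S$ is the module
$M=V_1^4\oplus V_2$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $F\to S$. For $i=1,2$ there is an exact
sequence
\[
 0\to H^1(S,V_i)\to H^1(F,V_i)\to\Hom_S(R/[R,R],V_i),
\]
and $\dim_{\BF_2}H^1(F,V_i)=8-4=4$.

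The module $V_1$ is free of rank one over a Sylow $2$-subgroup, so
$H^1(S,V_1)=0$. The fixed space of this subgroup is a line, so the
endomorphism field of $V_1$ is $\BF_2$. Therefore $R/[R,R]$ maps onto
$V_1^4$.

The group $S$ is generated by an involution $\iota$ and one more
element. The value at $\iota$ of a cocycle $S\to V_2$ lies in
$\ker(1+\iota)$, which has dimension $2$. Thus
$\dim H^1(S,V_2)\le(2+4)-4=2$, and $R/[R,R]$ maps onto $V_2$. Since
$V_2$ admits $\BF_4$ as endomorphisms, it is not isomorphic to $V_1$.
So $R$ maps equivariantly onto $M$, and we let $H$ be the quotient of
$F$ by the kernel of this map.
\end{proof}

\begin{lemma}\label{period}
In $H$ we have $x_{4200}=x$ and $y_{4200}=y$.
\end{lemma}

\begin{proof}
It suffices to check this after factoring out all but one of the five
summands of $M$, so we may assume that $M=V_i$. For $u\in H$ and
$v\in M$,
\[
 [uv,y]=[u,y]\,(v^{-1})^{[u,y]}\,v^y .
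\]
So $u\mapsto[u,y]$ is an affine map from each coset of $M$ to another.
It is injective on each coset: if $[u,y]=[u',y]$, then $u'u^{-1}$
centralizes $y$, and $C_M(y)=1$. By Lemma~\ref{A5}, its fifth iterate
is an affine permutation of $xM$. The exponent of $\GL(4,2)\cong A_8$
is $420$, so that of $\AGL(4,2)$ divides $840$. Hence
$x_{5\cdot840}=x$. The same argument applies to $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
By Lemma~\ref{period}, $G(a,b)$ maps onto $H$. The kernel $K$ of
$G(a,b)\to S$ therefore satisfies
\[
 d:=\dim H_1(K,\BF_2)\ge\dim M=20 .
\]
As $K$ has index $60$, the Reidemeister--Schreier method presents it
with $61$ generators and $120$ relators. Eliminating redundant
generators, we obtain a pro-$2$ presentation of its pro-$2$ completion
$\widehat K$ with $d$ generators and at most $d+59$ relators.

By the Golod--Shafarevich theorem (see \cite{Er}), a non-trivial
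finite $p$-group with minimal number of generators $d$ needs more
than $d^2/4$ relators as a pro-$p$ group. Since $d+59<d^2/4$ for
$d\ge20$, the group $\widehat K$ is infinite. The terms of the lower
$2$-central series of $K$ are normal in $G(a,b)$, and the
corresponding quotients are as required.
\end{proof}

\section{Concluding remarks}\label{last}

The bound $a\ge5$ enters Lemma~\ref{link} through the requirement that
$g_2^+$ differ from the last vertex $g_m^+$ of the chain, which is
adjacent to two hubs. We do not claim that this bound is sharp.

\begin{quest}
For which pairs with $2\le\min(a,b)\le4$ is $G(a,b)$ finite? Are there
only finitely many such pairs?
\end{quest}

Our angles give non-positive curvature only, and
Theorem~\ref{thm.finite} concerns special periods.

\begin{quest}
Let $a,b\ge5$. Is $G(a,b)$ hyperbolic? Does it always have a
non-trivial finite quotient?
\end{quest}

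Finally, if $x,y\in\SL(2,q)$ are mutually Engel periodic, then
\eqref{conj} gives $\tr x=\tr y=\tr xy^{-1}$, and by \eqref{mu} this
common value $t$ is a periodic point of $\mu_t$. Brandl's remark on
minimal simple groups thus leads to a question about the trace map.

\begin{quest}
For every sufficiently large prime $p$, is there $t\in\BF_p$, with
$t\ne2$ and $t^2\ne t+1$, that is periodic under $\mu_t$?
\end{quest}

\begin{thebibliography}{BWW}

\bibitem[BGG]{BGG}
T. Bandman, S. Garion, F. Grunewald,
{\em On the surjectivity of Engel words on $\PSL(2,q)$},
Groups Geom. Dyn. {\bf 6} (2012), 409--439.

\bibitem[B+]{B6}
T. Bandman, G.-M. Greuel, F. Grunewald, B. Kunyavskii, G. Pfister,
E. Plotkin,
{\em Identities for finite solvable groups and equations in finite
simple groups}, Compos. Math. {\bf 142} (2006), 734--764.

\bibitem[BW]{BW}
R. Brandl, J.S. Wilson,
{\em Characterization of finite soluble groups by laws in a small
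number of variables}, J. Algebra {\bf 116} (1988), 334--341.

\bibitem[BWW]{BWW}
J.N. Bray, J.S. Wilson, R.A. Wilson,
{\em A characterization of finite soluble groups by laws in two
variables}, Bull. London Math. Soc. {\bf 37} (2005), 179--186.

\bibitem[Er]{Er}
M. Ershov, {\em Golod--Shafarevich groups: a survey},
Internat. J. Algebra Comput. {\bf 22} (2012), no. 5, 1230001.

\bibitem[Ge]{Ge}
S.M. Gersten, {\em Reducible diagrams and equations over groups},
in: Essays in Group Theory, MSRI Publ. {\bf 8}, Springer, 1987,
15--73.

\bibitem[He]{He}
H. Heineken,
{\em Groups generated by two mutually Engel periodic elements},
Boll. Unione Mat. Ital. (8) {\bf 3-B} (2000), 461--470.

\bibitem[KN]{KN}
E.I. Khukhro, V.D. Mazurov (eds.),
{\em Unsolved Problems in Group Theory. The Kourovka Notebook},
arXiv:1401.0300.

\bibitem[Lu]{Lu}
A. Lubotzky,
{\em Group presentation, $p$-adic analytic groups and lattices in
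$\SL_2(\mathbb C)$}, Ann. of Math. {\bf 118} (1983), 115--130.

\bibitem[LS]{LS}
R.C. Lyndon, P.E. Schupp, {\em Combinatorial Group Theory},
Springer, 1977.

\bibitem[Ol]{Ol}
A.Yu. Olshanskii, {\em SQ-universality of hyperbolic groups},
Sb. Math. {\bf 186} (1995), 1199--1211.

\bibitem[Pr]{Pr}
S.J. Pride,
{\em Star-complexes, and the dependence problems for hyperbolic
complexes}, Glasgow Math. J. {\bf 30} (1988), 155--170.

\bibitem[Si]{Si}
A.J. Sieradski, {\em A coloring test for asphericity},
Quart. J. Math. Oxford (2) {\bf 34} (1983), 97--106.

\bibitem[ST]{ST}
P. S{\l}anina, W. Tomaszewski,
{\em Groups generated by (near) mutually Engel periodic pairs},
Boll. Unione Mat. Ital. (8) {\bf 10-B} (2007), 485--497.

\end{thebibliography}
\end{document}
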